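\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title[Integrability of speedups]{The integrability threshold for speedups of ergodic group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ergodic transformation, speedup, cocycle, group extension, entropy}

\begin{abstract}
We prove that an ergodic extension by a compact group $G$ can be sped up to any $G$-extension of an aperiodic transformation by a function $p$ with $\int\varphi(p)<\infty$, for any prescribed $\varphi(t)=o(\log t)$. In zero entropy one may take $\varphi=\log$. For concave unbounded $\varphi$, such a theorem holds exactly when $G$ is compact and $\liminf\varphi(t)/\log t=0$. For every locally compact second countable group we obtain a bound on $p$ that is uniform in the target. We apply the first result to non-ergodic and $n$-point extensions.
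\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an ergodic automorphism of a Lebesgue probability space $(X,\mu)$. (All base spaces in this paper are non-atomic.) A \emph{speedup} of $T$ is an automorphism $T^p:x\mapsto T^{p(x)}x$, where $p:X\to\{1,2,\dots\}$ is measurable. How much a speedup remembers about $T$ depends on the size of $p$. For integrable $p$ there is Neveu's entropy formula $h(T^p)=h(T)\int p\,d\mu$ \cite{N}. With no bound on $p$, every aperiodic automorphism is isomorphic to a speedup of $T$, by a theorem of Arnoux, Ornstein and Weiss \cite{AOW}. Babichev, Burton and Fieldsteel \cite{BBF} carried this over to group extensions. Neither theorem says how large $p$ must be. In this paper we locate the threshold between the two kinds of behavior.

We fix some notation. Let $G$ be a locally compact second countable group, with identity $e$ and left Haar measure $\lambda$. A \emph{cocycle} for $T$ is a measurable map $\sigma:X\times\mathbb Z\to G$ with $\sigma(x,m+n)=\sigma(T^nx,m)\sigma(x,n)$. It defines the \emph{$G$-extension}
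\[
T_\sigma(x,g)=(Tx,\sigma(x,1)g)
\]
on $(X\times G,\mu\times\lambda)$. A speedup $T^p$ defines the \emph{relative speedup} $(T_\sigma)^p$. The latter is \emph{$G$-isomorphic} to a $G$-extension $T'_{\sigma'}$ of $(T',X',\mu')$, with \emph{transfer function} $\alpha:X\to G$, if some isomorphism $\psi$ from $T^p$ to $T'$ satisfies
\begin{equation}\label{iso}
\sigma'(\psi x,1)=\alpha(T^px)\,\sigma(x,p(x))\,\alpha(x)^{-1}\quad\text{a.e.}
\end{equation}
Theorem 1 of \cite{BBF} provides such $p$, $\psi$ and $\alpha$ whenever $T_\sigma$ is ergodic and $T'$ is aperiodic, with $\alpha$ taking its values in any given neighborhood of $e$.

By a \emph{gauge} we mean a continuous, concave, non-decreasing function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. A speedup is \emph{$\varphi$-integrable} if $\int\varphi(p)\,d\mu<\infty$. We put
\[
\Theta(\varphi)=\liminf_{t\to\infty}\frac{\varphi(t)}{\log t}.
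\]
Our main goal is the following theorem.

\begin{theorem}\label{main}
Let $T_\sigma$ and $T'_{\sigma'}$ be $G$-extensions, where $G$ is compact, $T_\sigma$ is ergodic and $T'$ is aperiodic. Let $\varphi$ be a gauge, and suppose that either
\begin{enumerate}
\item[(a)] $\Theta(\varphi)=0$, or
\item[(b)] $\Theta(\varphi)<\infty$ and $h(T)=h(T')=0$.
\end{enumerate}
Then some $\varphi$-integrable relative speedup of $T_\sigma$ is $G$-isomorphic to $T'_{\sigma'}$. Given $\eta>0$ and a neighborhood $U$ of $e$, the transfer function can be chosen with $\mu\{\alpha\notin U\}<\eta$.
\end{theorem}

Any function that is $o(\log t)$ is eventually dominated by a gauge $F(\log(1+t))$ with $F$ concave and sublinear. Thus for any function $\omega(t)\to\infty$ we can arrange
\[
\mu\{p>t\}=O\bigl(\omega(t)/\log t\bigr).
\]
No entropy or mixing hypothesis is needed for this. To our knowledge the theorem is new even for the trivial group, where it sharpens \cite{AOW}.

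For general $G$ there is still a rate, and it depends on the target only through the law of a single step of its cocycle. The next theorem contains \cite[Theorem 1]{BBF}, since a single law forms a tight family.

\begin{theorem}\label{uniform}
Let $G$ be locally compact and second countable, $T_\sigma$ an ergodic $G$-extension, $U$ a neighborhood of $e$, and $\mathcal F$ a tight family of probability measures on $G$. There is an unbounded gauge $\varphi$ with the following property. If $T'$ is aperiodic and the law of $\sigma'(\cdot,1)$ belongs to $\mathcal F$, then $T'_{\sigma'}$ is $G$-isomorphic to a relative speedup of $T_\sigma$ with $\int\varphi(p)\,d\mu\le1$ and $\alpha\in U$ a.e.
\end{theorem}

The restrictions in Theorem \ref{main} on the gauge, the entropies, the group and the transfer function cannot be removed.

\begin{theorem}\label{sharp}
Let $\varphi$ be an unbounded gauge.
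\begin{enumerate}
\item[(i)] Suppose $\Theta(\varphi)>0$, and let $S$ be a $\varphi$-integrable speedup of an ergodic $T$. If $h(T)>0$ then $h(S)>0$. If $T$ is the dyadic odometer then $h(S)=0$.
\item[(ii)] Suppose $G$ is not compact. For every $T_\sigma$ there is a $G$-extension of a Bernoulli shift that is $G$-isomorphic to no $\varphi$-integrable relative speedup of $T_\sigma$.
\item[(iii)] Suppose $G\ne\{e\}$ admits an ergodic extension. There are a neighborhood $U$ of $e$, an ergodic $T_\sigma$, and a $G$-extension of an aperiodic $T'$, for which \eqref{iso} has no solution with $\int\varphi(p)\,d\mu<\infty$ and $\alpha\in U$ a.e.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{iff}
Suppose $G$ admits an ergodic extension, and let $\varphi$ be an unbounded gauge. The following are equivalent.
\begin{enumerate}
\item Every $G$-extension of an aperiodic automorphism is $G$-isomorphic to a $\varphi$-integrable relative speedup of every ergodic $G$-extension.
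\item $G$ is compact and $\Theta(\varphi)=0$.
\end{enumerate}
\end{corollary}

We do not know whether the logarithm in Theorem \ref{main}(b) is best possible among systems of zero entropy.

The qualitative theorem for ergodic compact group extensions was first proved in \cite{BF}, and Johnson and McClendon \cite{JM1,JM2} extended the results of \cite{BBF} to $\mathbb Z^d$-actions. The closest quantitative results concern orbit equivalence, from which we borrow the notion of $\varphi$-integrability \cite{DKLT,CJLT}. Kerr and Li \cite{KL} proved that Shannon orbit equivalence, and hence log-integrable orbit equivalence, preserves entropy. Theorem \ref{sharp}(i) is an elementary relative of their result. Correia \cite{C} showed that the logarithm is optimal there, by constructing systems of positive entropy that are almost log-integrably orbit equivalent to an odometer. Every sublinear rate is attainable between odometers \cite{NP} and between rank-one systems \cite{CP}. The constructions in \cite{C,NP,CP} treat particular classes of systems and do not produce speedups.

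Our proofs use the familiar method of copying towers back and forth, as in \cite{AOW,BBF}, together with the strong Rokhlin lemma and random sampling of names, both standard in Ornstein theory. The new work lies in controlling the jumps when the ergodic theorem has no rate. This is done in Lemma \ref{pure} and Proposition \ref{step}.

\section{Technical preliminaries}

We use the following conventions. We identify $X$ and $X'$ with $[0,1]$, ignore null sets, and write $[n]=\{1,\dots,n\}$. We fix a complete right-invariant compatible metric $d$ on $G$. If $G$ is compact, we take $d$ bi-invariant and $\lambda(G)=1$. Throughout Sections 2--4, $T_\sigma$ is ergodic and $T'$ is aperiodic.

If $y=T^nx$, we write $y-x=n$ and $\sigma[x,y]=\sigma(x,n)$. This orders each orbit, and $\sigma[x,z]=\sigma[y,z]\sigma[x,y]$. A \emph{partial speedup} is an injective map $S=T^p$, with $p\ge1$, defined on a measurable subset of $X$. It preserves measure.

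A gauge is subadditive, and $u\varphi(b/u)$ is non-decreasing in $u$. Hence, by Jensen's inequality,
\begin{equation}\label{jensen}
\sum_{i=1}^n\varphi(t_i)\le u\,\varphi(b/u)\qquad\text{if } n\le u\text{ and }\sum_{i=1}^nt_i\le b.
\end{equation}

The first lemma is a well-known form of the strong Rokhlin lemma.

\begin{lemma}\label{rokhlin}
Let $R$ be an aperiodic automorphism, $\cP$ a finite partition, $h\ge1$ and $\delta>0$. There are a Rokhlin tower of height $h$ with base $B$, and a set $W$ of measure greater than $1-\delta$, such that $h\mu(B\cap A)=\mu(W\cap A)$ for all $A\in\cP$.
\end{lemma}

\begin{proof}
Take a tower of height $n>2h/\delta$ whose residual set has measure less than $\delta/2$. Let $W$ be the union of its lowest $n-h$ levels. Divide the tower into columns according to $\cP$-names, and divide each column into $h$ subcolumns of equal width. From the $r$th subcolumn put into $B$ the levels that lie in $W$ and have index congruent to $r$ modulo $h$.
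\end{proof}

\begin{lemma}\label{steer}
Let $A,B\subset X$ have equal positive measure, let $f:A\to G$ and $f':B\to G$ be measurable, and let $V$ be a neighborhood of $e$. There is a partial speedup $S$ from $A$ onto $B$ with $f(x)\sigma[x,Sx]^{-1}f'(Sx)^{-1}\in V$.
\end{lemma}

\begin{proof}
Lemma 3 of \cite{BBF} states that for such $A$ and $B$, any measurable $g:A\to G$ and any neighborhood $V_0$ of $e$, there is a partial speedup $S$ from $A$ onto $B$ with $\sigma[x,Sx]g(x)^{-1}\in V_0$. Choose a symmetric neighborhood $V_1$ with $V_1V_1\subset V$. Partition $B$ into countably many sets $B_j$ on which $f'\in V_1b_j$ for some $b_j\in G$, and partition $A$ into sets $A_j$ of the same measures. Apply the quoted lemma to $A_j$ and $B_j$ with $g=b_j^{-1}f$ and $V_0=b_j^{-1}V_1b_j$.
\end{proof}

Our isomorphisms will be limits of the following objects. An \emph{$\ep$-approximation} consists of a finite set $\cA$ of \emph{types}, a \emph{height} $h\ge1$, a partial speedup $S=T^p$, a measurable $\alpha:X\to G$, and, for $a\in\cA$ and $0\le t<h$, elements $\xi_{a,t}\in G$ and possibly empty \emph{levels} $X_{a,t}\subset X$ and $X'_{a,t}\subset X'$. We require:
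\begin{enumerate}
\item[(A1)] The levels in each space are disjoint. The domain of $S$ is the union of the $X_{a,t}$ with $t<h-1$, and for such $t$ we have $SX_{a,t}=X_{a,t+1}$ and $T'X'_{a,t}=X'_{a,t+1}$.
\item[(A2)] $h\sum_a\min\{\mu(X_{a,0}),\mu'(X'_{a,0})\}>1-\ep$.
\item[(A3)] $\alpha(S^tx)\sigma[x,S^tx]\alpha(x)^{-1}=\xi_{a,t}\xi_{a,0}^{-1}$ for $x\in X_{a,0}$ and $0\le t<h$.
\item[(A4)] $d(\sigma'(x',t-s),\xi_{a,t}\xi_{a,s}^{-1})<\ep$ for $x'\in X'_{a,s}$ and $0\le s\le t<h$.
\end{enumerate}
The \emph{mesh} is the largest diameter of a level.

Consider a second approximation, whose data we mark with hats. We say it \emph{$\eta$-follows} the first if more than $1-\eta$ of $X$ is covered by levels $\hat X_{v,\tau}$ with the following two properties:
\begin{itemize}
\item for some $(a,t)$, $\hat X_{v,\tau}\subset X_{a,t}$ and $\hat X'_{v,\tau}\subset X'_{a,t}$;
\item on $\hat X_{v,\tau}$ the maps $\hat S$ and $S$ are defined and equal, and $d(\hat\alpha,\alpha)<\eta$.
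\end{itemize}

\begin{lemma}\label{limit}
Suppose we have a sequence of $\ep_k$-approximations of mesh at most $\ep_k$, with maps $S_k=T^{p_k}$ and $\alpha_k$. Suppose the $(k+1)$st $\eta_k$-follows the $k$th, where $\sum(\ep_k+\eta_k)<\infty$. Then $p_k\to p$ and $\alpha_k\to\alpha$ a.e., where $(T_\sigma)^p$ is a relative speedup that is $G$-isomorphic to $T'_{\sigma'}$ with transfer function $\alpha$. Moreover $p=p_k$ off a set of measure at most $\sum_{j\ge k}\eta_j$.
\end{lemma}

\begin{proof}
Let $F_k$ be the union of the levels witnessing that the $(k+1)$st approximation follows the $k$th. Almost every point lies in all but finitely many $F_k$. This gives the limits $p$ and $\alpha$, and the last assertion. The map $S=T^p$ is injective because each $S_k$ is. It therefore preserves measure and is an automorphism.

By (A2) there is a measure space isomorphism $\psi_k:X\to X'$, and a set $E_k$ of measure greater than $1-\ep_k$, such that for $x\in E_k$ the points $x$ and $\psi_kx$ lie in corresponding levels of the $k$th approximation. If $x\in E_k\cap E_{k+1}\cap F_k$, then $\psi_kx$ and $\psi_{k+1}x$ lie in the same level of the $k$th approximation. If $x'\in\psi_kE_k\cap\psi_{k+1}(E_{k+1}\cap F_k)$, the same is true of $\psi_k^{-1}x'$ and $\psi_{k+1}^{-1}x'$. By the Borel--Cantelli lemma, $\psi_k\to\psi$ and $\psi_k^{-1}\to\chi$ a.e., for some measure preserving maps $\psi$ and $\chi$.

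By Lusin's theorem, $f\circ\psi_k\to f\circ\psi$ in measure for every measurable $f$ with values in a Polish space. In particular
\[
|\chi\psi x-x|\le|\chi\psi x-\chi\psi_kx|+|\chi\psi_kx-\psi_k^{-1}\psi_kx|\to0
\]
in measure. So $\chi\psi$ is the identity, and by symmetry so is $\psi\chi$.

For almost every $x$ and all large $k$ we have $S_kx=Sx$ and $x,Sx\in E_k$. Then $\psi_kSx$ and $T'\psi_kx$ lie in the same level. Also, by (A3) and (A4), $\alpha_k(Sx)\sigma[x,Sx]\alpha_k(x)^{-1}$ is within $\ep_k$ of $\sigma'(\psi_kx,1)$. Taking limits in measure gives $\psi S=T'\psi$ and \eqref{iso}.
\end{proof}

For the rest of this section and in the next, we assume the hypotheses of Theorem \ref{main}. Since $\varphi(t)/t$ is non-increasing and $\Theta(\varphi)<\infty$, we have $\varphi(t)/t\to0$. Apart from this, (a) and (b) are used only in the following lemma.

\begin{lemma}\label{count}
Let $R_\rho$ be either $T_\sigma$ or $T'_{\sigma'}$, and let $\cQ$ be a finite partition of its base space. Let $\delta>0$, $C\ge1$ and $b\in\mathbb N$. For infinitely many multiples $n$ of $b$ there are disjoint sets $W_1,\dots,W_q$, of total measure greater than $1-\delta$, such that
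\[
\varphi(Cnq)<\delta n,
\]
and such that for $l\in[q]$ and $0\le s<n$ the set $R^sW_l$ lies in one atom of $\cQ$ and $\rho(W_l,s)$ has diameter less than $\delta$.
\end{lemma}

\begin{proof}
Let $\cP$ be the product of $\cQ$ with a finite partition of $G$ into sets of diameter less than $\delta$, and put $\cP_n=\bigvee_{s=0}^{n-1}R_\rho^{-s}\cP$. We claim that there is $\theta>0$ with $2\theta\,\Theta(\varphi)<\delta$ such that, for large $n$, at most $\exp(\theta n)$ atoms of $\cP_n$ suffice to cover measure greater than $1-\delta$.

In case (a) take $\theta=1+\log|\cP|$. In case (b), $R_\rho$ has zero entropy, since a compact group extension has the entropy of its base. For any $\theta>0$, the atoms of measure less than $\exp(-\theta n)$ then have total measure at most $\mathrm H(\cP_n)/(\theta n)\to0$, where $\mathrm H$ denotes Shannon entropy. This proves the claim.

By Fubini's theorem, the sections of these atoms at some $g\in G$ cover measure greater than $1-\delta$. Let the $W_l$ be these sections. Given a large $t$, let $n$ be the largest multiple of $b$ with $\exp(2\theta n)\le t$. Then $Cnq\le t$, and
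\[
\varphi(t)/n=(2\theta+o(1))\,\varphi(t)/\log t.
\]
This is less than $\delta$ for arbitrarily large $t$.
\end{proof}

A \emph{$\delta$-grid} is a family of disjoint Borel sets $G_1,\dots,G_N\subset G$, of equal measure and of diameter less than $\delta$, with $N\lambda(G_1)>1-\delta$, together with points $g_c\in G_c$. For finite $G$ the singletons form a grid. Otherwise $\lambda$ is non-atomic, and we obtain a grid by cutting pieces of a common small measure from the atoms of a fine partition. A translate of a $\delta$-grid is a $\delta$-grid.

An \emph{array} with finite index set $I$ and height $h$ consists of a Rokhlin tower for $T$, with base $Y$ and some height $D$, and measurable maps $\gamma_{i,t}:Y\to X$ for $i\in I$ and $0\le t<h$. For each $y\in Y$ the points $\gamma_{i,t}(y)$ must be distinct, increase with $t$, and lie in the \emph{window} $\{y,Ty,\dots,T^{D-1}y\}$. Each sequence $(\gamma_{i,t}(y))_{0\le t<h}$ is a \emph{strand}. The \emph{size} of the array is $|I|h\mu(Y)$, which is the measure of the union of its strands.

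The next lemma fills most of $X$, at little cost, with strands that all have the same name. Each strand repeats one block for a long time before moving to the next. As a result the cost depends on the number of blocks, and not on the rate in the ergodic theorem.

\begin{lemma}\label{pure}
Let $\cQ$ be a finite partition of $X$ and $0<\delta<1/10$. There are integers $N$, $L>1/\delta$, $J_0$, and a multiple $H_0$ of $L$, with the following property. For every sufficiently large multiple $H$ of $H_0$, and every $J\ge J_0$, there are a $\delta$-grid with $N$ sets, atoms $Q_s\in\cQ$ and elements $\kappa_s\in G$ for $0\le s<H$, and an array with index set $[N]\times[J]$, height $H$ and size greater than $1-10\delta$, such that every strand $x_s=\gamma_{(c,i),s}(y)$ satisfies:
\begin{enumerate}
\item $x_s\in Q_s$ and $d(\sigma[y,x_s],\kappa_sg_c)<2\delta$;
\item $x_s=Tx_{s-1}$ unless $L$ divides $s$;
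\item $\sum_{0<s<H,\ L\mid s}\varphi(x_s-x_{s-1})<\delta H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $\delta$-grid $G_1,\dots,G_N$. Lemma \ref{count} gives a length $L>1/\delta$ and sets $W_1,\dots,W_q$ with $\varphi(4NLq/\delta)<\delta L$. Lemma \ref{rokhlin} gives a tower of height $L$ whose base $F$ satisfies $L\mu(F\cap\bigcup W_l)>1-2\delta$. From each $F\cap W_l$ cut as many disjoint sets of measure $\delta/(qL)$ as possible, and list all these sets as $F_1,\dots,F_r$. Then $r\delta/q>1-3\delta$. The sets $F_j\times G_c$ have a common measure $w$, and
\begin{equation}\label{w}
NrLw>1-4\delta,\qquad \varphi(2/w)\le\varphi(4NLq/\delta)<\delta L.
\end{equation}

Put $H_0=rL$ and $J_0=\lceil(r+1)/\delta\rceil$. Given $H=\ell H_0$, let $\Lambda=\lceil(1+\delta)\ell/w\rceil$. Call $(x,g)$ \emph{good} if, for all $j$ and $c$, there are at least $\ell$ times $s\in[0,\Lambda-L]$ with $T_\sigma^s(x,g)\in F_j\times G_c$. For all large $\ell$ we have $\Lambda\le(1+2\delta)\ell/w$ and, by the ergodic theorem, the points that are not good have measure less than $\delta^2/(2r)$.

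Let $J\ge J_0$ and $J'=\lceil(1+\delta)J\rceil\le2J$. Call an integer $i\in[0,J')$ \emph{usable} for $(x,g)$ if $T_\sigma^{(i+j-1)\Lambda}(x,g)$ is good for every $j\in[r]$. The expected number of unusable integers is less than $\delta^2J$. By Markov's inequality and Fubini's theorem, there is $g\in G$ such that the set $Z$ of those $x$ for which $(x,g)$ has at least $J$ usable integers has measure greater than $1-\delta$. By Lemma \ref{rokhlin} there is a tower of height
\[
D=(J'+r)\Lambda\le(1+2\delta)J\Lambda
\]
with base $Y\subset Z$ and $D\mu(Y)>1-2\delta$.

Let $y\in Y$ and $c\in[N]$, and let $i$ be one of the first $J$ usable integers for $(y,g)$. We form a strand as follows. For $j=1,\dots,r$ in turn, take the first $\ell$ times
\[
s\in[(i+j-1)\Lambda,\ (i+j)\Lambda-L]\quad\text{with}\quad T_\sigma^s(y,g)\in F_j\times G_c,
\]
and list the corresponding blocks $T^sy,\dots,T^{s+L-1}y$. Index this strand by $c$ and by the rank of $i$ among the usable integers. Distinct blocks are disjoint, since they begin in $F$. A block determines $j$, $c$ and $i+j$, so it is used only once. We therefore have an array of height $H$, and by \eqref{w} its size is
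\[
NJH\mu(Y)>\frac{(1-2\delta)NrLw}{(1+2\delta)^2}>1-10\delta.
\]

Condition (2) is clear. A point $x_s$ has the form $T^tz$ with $z\in F_j$, where $j$ and $t<L$ depend only on $s$. Moreover $\sigma[y,x_s]=\sigma(z,t)\sigma[y,z]$ and $\sigma[y,z]\in G_cg^{-1}$. Since $F_j$ lies in one $W_l$, condition (1) holds for the translated grid $(G_cg^{-1})$, with $\kappa_s$ any element of $\sigma(F_j,t)$. Finally, (3) involves fewer than $r\ell$ jumps, of total length at most $r\Lambda$. By \eqref{jensen} and \eqref{w}, the sum is at most $r\ell\,\varphi(2/w)<\delta H$.
\end{proof}

\section{The main result}

We now prove Theorem \ref{main}. We work with approximations in which each window contains many strands of every type, in nearly every position of the group coordinate. A strand can then be continued as we please by a jump into the next window.

Let $0<\ep\le1/20$. An $\ep$-approximation is \emph{balanced} if it comes with an $\ep^2$-grid $G_1,\dots,G_N$, an integer $M\ge\ep^{-2}$, and an array with index set $I=\cA\times[N]\times[M]$, height $h$ and size greater than $1-\ep^2$, such that:
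\begin{enumerate}
\item[(B1)] $X_{a,t}=\bigcup_{c,u}\gamma_{(a,c,u),t}(Y)$, $S\gamma_{i,t}=\gamma_{i,t+1}$, and
\[
\alpha(x)\sigma[y,x]=\xi_{a,t}g_c\qquad\text{for }x=\gamma_{(a,c,u),t}(y).
\]
Off the strands, $\alpha=e$.
\item[(B2)] The sets $X'_{a,0}$ lie in the base $B'$ of a $T'$-tower of height $h$ whose residual set has measure less than $\ep^2/h$, and
\[
h\mu'(X'_{a,0})\le\frac1{|\cA|},\qquad h\sum_a\mu'(X'_{a,0})>1-\ep^2.
\]
\end{enumerate}
Note that (B1) defines the $X_{a,t}$, $S$ and $\alpha$ in terms of the other data, and implies (A3). Also $\mu(X_{a,0})\ge(1-\ep^2)\mu'(X'_{a,0})$, so (A2) follows from (B1) and (B2). We write
\[
m=|I|,\qquad \Gamma=\int_{\operatorname{dom}S}\varphi(p)\,d\mu.
\]

\begin{proposition}\label{step}
Given a balanced $\ep$-approximation and $0<\hat\ep\le\ep$, there is a balanced $\hat\ep$-approximation of mesh at most $\hat\ep$ such that:
\begin{enumerate}
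\item $1/\hat h<\hat\ep$ and $\varphi(\hat m\hat h)/\hat h<\hat\ep$;
\item it $(18\ep+1/h)$-follows the given one, and $d(\hat\alpha,\alpha)<2\ep$ off a set of measure at most $17\ep$;
\item $\hat\Gamma\le\Gamma+\varphi(mh)/h+16\ep\,\varphi(1/(16\ep))+\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of parameters.} Let $Y$ and $D$ be the base and the window length of the given array, so that $mh\le D$. Choose
\[
0<\delta<\min\{\hat\ep^2/10,\ \ep^2/(11D^2)\}.
\]
Choose finite partitions $\cQ$ of $X$ and $\cQ'$ of $X'$ into sets of diameter less than $\hat\ep$, so that $Y$, each $\gamma_{i,t}(Y)$ and each $X'_{a,t}$ is a union of atoms. Lemma \ref{pure}, applied to $\cQ$ and $\delta$, gives integers $\hat N,L,J_0,H_0$. Put
\[
m_1=\lceil(1+\ep)m\rceil,\qquad\hat M=\lceil\hat\ep^{-2}\rceil,\qquad K_0=\max\{J_0,\lceil\delta^{-2}\rceil\}.
\]
Since $m\ge\ep^{-2}$, we have $m_1\le(1+2\ep)m$.

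Apply Lemma \ref{count} to $T'_{\sigma'}$, $\cQ'$ and $\delta$, with $b=H_0$ and $C=K_0m_1\hat N\hat M$. We obtain a length $\hat h$, as large as we wish, and sets $W_1,\dots,W_q\subset X'$. Put
\[
K=K_0q,\qquad\hat\cA=[K]\times[m_1],\qquad H=m_1\hat h,\qquad J=K\hat M.
\]
Then $\hat m=|\hat\cA|\hat N\hat M=Cq$, so (1) holds once $\hat h$ is large. For these $H$ and $J$, Lemma \ref{pure} gives a grid with points $\hat g_{\hat c}$, sequences $Q_s$ and $\kappa_s$, and an array with base $\hat Y$. We call its strands \emph{long strands}, and index them by $(\hat c,k,\hat u)\in[\hat N]\times[K]\times[\hat M]$. We will split each long strand into $m_1$ strands of height $\hat h$, in a way that depends only on $k$.

\medskip
\emph{Stations.} Call a position $s\in[0,H)$ a \emph{station} if $Q_s\subset Y$ and no multiple of $L$ lies in $(s,s+D)$. At a station $s$, every long strand runs through the whole old window of $x_s$. By the choice of $\cQ$, the position at which it meets $\gamma_{i,t}(x_s)$ is the same for all long strands. Let $s_0<\dots<s_{n-1}$ be the stations, and let $P_j(i,t)$ be this position for the station $s_j$. The intervals $[s_j,s_j+D)$ are disjoint.

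The points at any one position form a set of measure at most $1/H$, and these sets cover more than $1-10\delta$ of $X$. So at least $H(\mu(Y)-10\delta)$ positions have $Q_s\subset Y$. At most $DH/L<\delta DH$ of them fail to be stations. Since $mh\mu(Y)>1-\ep^2$, it follows that
\begin{equation}\label{n}
(1-2\ep^2)H\le mhn\le H.
\end{equation}
In particular we may assume $n\ge\ep^{-2}$, and
\begin{equation}\label{room}
\hat h\le\frac{nh}{(1+\ep)(1-2\ep^2)}\le(1-\ep/2)nh.
\end{equation}

\medskip
\emph{Parsing the orbits of $T'$.} Let $E'$ be the union of $B'$ and the residual set of the tower over $B'$. The return time to $E'$ is $h$ on $B'$ and $1$ on the residual set. For $x'\in X'$, let $t_0\le0<t_1<t_2<\cdots$ be the consecutive times at which its orbit visits $E'$, and put $z_j=T'^{t_j}x'$. Then
\begin{equation}\label{law}
\mu'\{x':z_j\in A\}\le h\mu'(A)\qquad\text{for }A\subset E'.
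\end{equation}
This holds for $j=0$ because $t_0>-h$, and then for all $j$ because the first return map preserves $\mu'$ on $E'$. Thus $z_j\notin B'$ with probability at most $\ep^2$, and $z_j\notin\bigcup_aX'_{a,0}$ with probability at most $2\ep^2$. The non-negative function
\[
nh-t_n=-t_0+\sum_{j=0}^{n-1}\bigl(h-(t_{j+1}-t_j)\bigr)
\]
therefore has mean at most $h+\ep^2nh\le2\ep^2nh$. By \eqref{room} and Markov's inequality,
\begin{equation}\label{short}
\mu'\{t_n<\hat h\}\le4\ep.
\end{equation}

\medskip
\emph{Routes.} For $v\in\hat\cA$ choose independent random points $(x'_v,\omega_v)\in X'\times G$ with law $\mu'\times\lambda$. When $v$ is understood, $t_j$ and $z_j$ refer to $x'_v$.

Fix $k\in[K]$, and call the types $v=(k,b)$ with $b\le m$ \emph{travelers}. A traveler $v$ \emph{requests} $(a,c)$ at the station $s_j$ if
\begin{equation}\label{request}
z_j\in X'_{a,0}\qquad\text{and}\qquad\xi_{a,0}^{-1}\,\sigma'(x'_v,t_j)\,\omega_v\,\kappa_{s_j}^{-1}\in G_c.
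\end{equation}
For each $j$ choose a bijection $v\mapsto i_j(v)$ from the $m$ travelers to $I$ that grants as many requests as possible. Here a request for $(a,c)$ is \emph{granted} if $i_j(v)\in\{(a,c)\}\times[M]$.

By \eqref{law} and (B2), a traveler requests $(a,c)$ at $s_j$ with probability at most $1/(|\cA|N)=M/m$. The number of such requests is binomial, with mean and variance at most $M$. So its expected excess over $M$ is at most $\sqrt M\le\ep M$. A traveler makes no request with probability at most $3\ep^2$. Hence at each station the expected number of travelers without a granted request is at most
\begin{equation}\label{refused}
\ep m+3\ep^2m\le2\ep m.
\end{equation}

Call a traveler \emph{complete} if $t_n\ge\hat h$. For a complete traveler $v$ and $0\le\tau<\hat h$, write
\begin{equation}\label{tau}
\tau=t_j+t,\qquad t_j\le\tau<t_{j+1}.
\end{equation}
Then $0\le j<n$ and $0\le t<h$, and we put $r_v(\tau)=P_j(i_j(v),t)$. These \emph{routes} $r_v$ are increasing and have disjoint ranges. Call the other types $(k,b)$, $b\le m_1$, \emph{fillers}. List the unused positions in increasing order, cut the list into runs of length $\hat h$, and let these runs be the routes of the fillers. For each $k$ the $m_1$ routes now partition $[0,H)$.

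Call $(v,\tau)$ \emph{faithful} if $v$ is a complete traveler with a granted request at the station $s_j$ determined by \eqref{tau}. By \eqref{short}, \eqref{refused} and \eqref{n}, the expected number of unfaithful pairs for each $k$ is at most
\[
(m_1-m)\hat h+4\ep m\hat h+2\ep mnh\le8\ep H.
\]
Next, let $f_l$ be the proportion of $v\in\hat\cA$ with $x'_v\in W_l$. The expectation of $\sum_l|f_l-\mu'(W_l)|$ is at most
\[
\sum_l\sqrt{\mu'(W_l)/K}\le\sqrt{q/K}\le\delta.
\]
By Markov's inequality, and since $\frac12+\frac13<1$, we can fix the sample so that
\begin{equation}\label{sample}
\#\{\text{unfaithful pairs}\}\le16\ep KH,\qquad\sum_l|f_l-\mu'(W_l)|\le3\delta.
\end{equation}

\medskip
\emph{The new approximation.} Put $\hat\xi_{v,\tau}=\sigma'(x'_v,\tau)\omega_v$. For $v=(k,b)$ and $\hat y\in\hat Y$, let $\hat\gamma_{(v,\hat c,\hat u),\tau}(\hat y)$ be the point at position $r_v(\tau)$ of the long strand $(\hat c,k,\hat u)$ over $\hat y$. This is an array of size greater than $1-10\delta>1-\hat\ep^2$. Define $\hat X_{v,\tau}$, $\hat S$ and $\hat\alpha$ by (B1). Then $\hat X_{v,\tau}\subset Q_{r_v(\tau)}$.

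Lemma \ref{rokhlin} gives a $T'$-tower of height $\hat h$ with base $\hat B'$, and a set $W$, such that
\[
\hat h\mu'(\hat B')=\mu'(W)>1-\delta/\hat h,\qquad\hat h\mu'(\hat B'\cap W_l)=\mu'(W\cap W_l).
\]
For each $l$ take a subset of $\hat B'\cap W_l$ of measure $\min\{f_l,\mu'(W\cap W_l)\}/\hat h$. Divide it into sets $\hat X'_{v,0}$ of equal measure, one for each $v$ with $x'_v\in W_l$. For the remaining $v$ let $\hat X'_{v,0}$ be empty. Then $\hat h\mu'(\hat X'_{v,0})\le1/|\hat\cA|$, and by \eqref{sample} these numbers have sum greater than $1-5\delta$. So (B2) holds.

Put $\hat X'_{v,\tau}=T'^\tau\hat X'_{v,0}$. This level lies in the atom of $\cQ'$ that contains $T'^\tau x'_v$. For $x'\in\hat X'_{v,0}$ we have $d(\sigma'(x',\tau),\sigma'(x'_v,\tau))<\delta$, so (A4) holds with error less than $2\delta$. We have constructed a balanced $\hat\ep$-approximation of mesh at most $\hat\ep$.

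\medskip
\emph{Proof of (2).} Let $(v,\tau)$ be faithful, with $\tau=t_j+t$ as in \eqref{tau} and $i_j(v)=(a,c,u)$. Then $\hat X_{v,\tau}\subset X_{a,t}$. Also $T'^\tau x'_v=T'^tz_j\in X'_{a,t}$, so $\hat X'_{v,\tau}\subset X'_{a,t}$.

Let $x=\hat\gamma_{(v,\hat c,\hat u),\tau}(\hat y)$, and let $y$ be the point at position $s_j$ of the same long strand. Then $x=\gamma_{(a,c,u),t}(y)$, and
\begin{align*}
\alpha(x)\sigma[\hat y,x]&=\xi_{a,t}\,g_c\,\sigma[\hat y,y]\\
&\approx\xi_{a,t}\,g_c\,\kappa_{s_j}\,\hat g_{\hat c}\\
&\approx\xi_{a,t}\,\xi_{a,0}^{-1}\,\sigma'(x'_v,t_j)\,\omega_v\,\hat g_{\hat c}\\
&\approx\sigma'(z_j,t)\,\sigma'(x'_v,t_j)\,\omega_v\,\hat g_{\hat c}\\
&=\hat\xi_{v,\tau}\,\hat g_{\hat c}=\hat\alpha(x)\sigma[\hat y,x].
\end{align*}
The three errors are less than $2\delta$, $\ep^2$ and $\ep$, by Lemma \ref{pure}(1), \eqref{request} and (A4) respectively. Since $d$ is bi-invariant, $d(\hat\alpha(x),\alpha(x))<2\ep$.

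The $KH$ new levels in $X$ have equal measure. So by \eqref{sample} the faithful ones cover at least $(1-10\delta)(1-16\ep)>1-17\ep$ of $X$. On a faithful level we have $\hat S=S$ unless $t=h-1$ or $\tau=\hat h-1$. These exceptions have total measure at most $1/h+1/\hat h$. This proves (2).

\medskip
\emph{Proof of (3).} A jump of a complete traveler within one station is a jump of $S$. Such jumps contribute at most $\Gamma$ to $\hat\Gamma$.

Consider any other jump, from position $s$ to position $s'$ of a long strand. By subadditivity and Lemma \ref{pure}(2),
\begin{equation}\label{split}
\varphi(x_{s'}-x_s)\le\varphi(s'-s)+\sum_{s<s''\le s',\ L\mid s''}\varphi(x_{s''}-x_{s''-1}).
\end{equation}
Fix $\hat y$, $\hat c$ and $\hat u$, and add \eqref{split} over these jumps in the $K$ long strands $(\hat c,k,\hat u)$. There are three contributions.

First, in each long strand a position $s''$ occurs in \eqref{split} for at most one jump of each complete traveler, and for at most one filler jump. By Lemma \ref{pure}(3), the sums over $s''$ contribute at most $(m+1)\delta KH\le\ep KH$.

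Second, complete travelers make at most $Kmn\le KH/h$ jumps between stations, and the differences $s'-s$ total at most $mKH$. By \eqref{jensen}, their terms $\varphi(s'-s)$ contribute at most $KH\varphi(mh)/h$.

Third, fillers make at most $16\ep KH$ jumps, by \eqref{sample}, and the differences $s'-s$ total at most $KH$. By \eqref{jensen}, their terms $\varphi(s'-s)$ contribute at most $16\ep KH\varphi(1/(16\ep))$.

Summing over $\hat c$ and $\hat u$ and integrating over $\hat Y$ multiplies these bounds by $\hat N\hat M\mu(\hat Y)\le1/(KH)$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $1/20\ge\ep_1\ge\ep_2\ge\cdots>0$ so that $17\sum\ep_k<\eta$, the closed ball of radius $3\sum\ep_k$ about $e$ lies in $U$, and
\[
\sum_k\ep_k\,\varphi(1/(16\ep_k))<\infty.
\]
This is possible because $\varphi(t)/t\to0$.

We begin with a balanced $\ep_1$-approximation that has one type $a$, height $1$, $\xi_{a,0}=e$ and $X'_{a,0}=B'=X'$. To construct its array, let $\delta=\ep_1^2/5$ and take a $\delta$-grid. For a large $D$ put $M=\lfloor(1-\delta)D\lambda(G_1)\rfloor$, so that $M\ge\ep_1^{-2}$ and $NM>(1-3\delta)D$. By the ergodic theorem and Fubini's theorem, we may translate the grid so that the following holds for all $y$ in a set $Z$ of measure greater than $1-\delta$: for every $c$ there are at least $M$ times $s\in[0,D)$ with $\sigma(y,s)\in G_c$. Choose a tower of height $D$ with base $Y\subset Z$ and $D\mu(Y)>1-2\delta$. Let $\gamma_{(a,c,u),0}(y)=T^sy$, where $s$ is the $u$th such time. This array has size greater than $1-\ep_1^2$, and (B1) defines a function $\alpha_1$ with $d(\alpha_1,e)<\ep_1$.

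Now apply Proposition \ref{step} repeatedly. For $k\ge2$, the $k$th approximation has mesh at most $\ep_k$, the next one $19\ep_k$-follows it, and
\[
\Gamma_{k+1}\le\Gamma_k+2\ep_k+16\ep_k\,\varphi(1/(16\ep_k)).
\]
Lemma \ref{limit} gives a relative speedup $(T_\sigma)^p$ that is $G$-isomorphic to $T'_{\sigma'}$. By Fatou's lemma,
\[
\int\varphi(p)\,d\mu\le\sup_k\Gamma_k<\infty.
\]
Finally, $d(\alpha,e)\le3\sum\ep_k$ off a set of measure at most $17\sum\ep_k$.
\end{proof}

\section{Locally compact groups}

We now turn to Theorem \ref{uniform}. The argument is a version of the construction in \cite{BBF}, arranged so that each stage uses only finitely much information about the target. The \emph{$X$-part} of an approximation consists of all its data except the sets $X'_{a,t}$.

\begin{proof}[Proof of Theorem \ref{uniform}]
Choose a decreasing summable sequence $(\ep_k)_{k\ge0}$ so that the closed ball of radius $3\sum\ep_k$ about $e$ lies in $U$. For each admissible target and each $k\ge1$ we construct an $\ep_k$-approximation of mesh at most $\ep_k$ and height greater than $1/\ep_k$, in which corresponding levels have equal measure. As the target varies, only finitely many $X$-parts will occur for each $k$. At stage $0$ we take no types, $h=1$ and $\alpha_0=e$.

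Given stage $k$, write $\ep=\ep_k$ and $\hat\ep=\ep_{k+1}$, and choose $\hat h>2h/\hat\ep$. By tightness there is a compact $K\subset G$, independent of the target, such that all $x'$ outside a set of measure less than $\hat\ep/3$ satisfy $\sigma'(x',\tau)\in K$ for $0\le\tau<\hat h$. Partition $K$ into finitely many Borel sets, each with a representative. Take the sets so small that replacing $g_1,g_2\in K$ by their representatives moves $g_1g_2^{-1}$ by less than $\hat\ep$. Fix also a finite partition of $[0,1]$ into intervals of length less than $\hat\ep$.

The \emph{name} of a point $x'$ as above records, for $0\le\tau<\hat h$, the representative of $\sigma'(x',\tau)$, and the interval and the old level (if any) containing $T'^\tau x'$. There are finitely many conceivable names $v$, say $n$. Let $\hat\xi_{v,\tau}$ be the representatives listed in $v$. By Lemma \ref{rokhlin} there is a $T'$-tower of height $\hat h$ in whose base the named points have measure greater than $(1-2\hat\ep/3)/\hat h$. Among the base points with name $v$ choose a set $\hat X'_{v,0}$ whose measure $w_v$ is the largest possible multiple of $\hat\ep/(3n\hat h)$. Put $\hat X'_{v,\tau}=T'^\tau\hat X'_{v,0}$. Then (A4) holds and $\hat h\sum w_v>1-\hat\ep$. The vector $(w_v)$ has finitely many possible values, and the new $X$-part will depend only on this vector and the old $X$-part.

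For each $v$ with $w_v>0$, cut $[0,\hat h)$ into pieces. These are the complete passages through old towers recorded in $v$, and the remaining single times. Passages through the tower of type $a$ begin in disjoint subsets of $X'_{a,0}$. So we can give each of them its own column, of width $w_v$, in the $S$-tower over $X_{a,0}$. Give each single time its own set of measure $w_v$ in what is left of $X$. This defines the $\hat X_{v,\tau}$. Put $\hat S=S$ inside each passage.

Choose a neighborhood $V$ of $e$ so that $d(\zeta g,\zeta)<\ep$ whenever $g\in V$ and $\zeta$ is $e$ or one of the elements $\xi_{a,t}\xi_{a,0}^{-1}$. Put $\hat\alpha=\alpha$ on the new bases and off the new towers. Condition (A3) then prescribes
\[
\hat\alpha(\hat Sx)=\hat\xi_{v,\tau+1}\,\hat\xi_{v,\tau}^{-1}\,\hat\alpha(x)\,\sigma[x,\hat Sx]^{-1}\qquad\text{for }x\in\hat X_{v,\tau}.
\]
Working upward, we use Lemma \ref{steer} to define $\hat S$ from the last level of each piece onto the first level of the next, so that $\hat\alpha\alpha^{-1}\in V$ on the latter.

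Suppose a passage of type $a$ begins at time $\tau$, and let $x\in\hat X_{v,\tau}$ and $0\le t<h$. Then $\hat\alpha(S^tx)\alpha(S^tx)^{-1}=\hat\zeta g\zeta^{-1}$, where
\[
\hat\zeta=\hat\xi_{v,\tau+t}\hat\xi_{v,\tau}^{-1},\qquad\zeta=\xi_{a,t}\xi_{a,0}^{-1},\qquad g=\hat\alpha(x)\alpha(x)^{-1}\in V.
\]
Applying (A4) for both stages at a point of $\hat X'_{v,\tau}$ gives $d(\hat\zeta,\zeta)<2\ep$. By right invariance,
\[
d(\hat\zeta g\zeta^{-1},e)\le d(\hat\zeta,\zeta)+d(\zeta g,\zeta)<3\ep.
\]
So $d(\hat\alpha,\alpha)<3\ep$ almost everywhere. To finish the stage, cut each new tower in $X$ into finitely many columns whose levels have diameter at most $\hat\ep$. Cut the corresponding tower in $X'$ into columns of the same widths.

For $k\ge1$, the levels of the passages other than their top levels have total measure greater than
\[
1-\ep-\frac1h-\hat\ep-\frac{2h}{\hat h}>1-4\ep,
\]
as one sees by computing in $X'$. So stage $k+1$ $4\ep_k$-follows stage $k$. Lemma \ref{limit} gives a relative speedup and a $G$-isomorphism with $\alpha\in U$ a.e., and
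\[
\mu\{p>t\}\le\mu\{p_k>t\}+4\sum_{j\ge k}\ep_j.
\]
Only finitely many functions $p_k$ occur for each $k$. Hence there are $b_j\ge1$ such that $\mu\{p>b_j\}\le2^{-j}$ for all targets. The unbounded gauge
\[
\varphi(t)=\frac12\sum_{j\ge1}\min\Bigl\{1,\frac{t}{2^jb_j}\Bigr\}
\]
then satisfies $\int\varphi(p)\,d\mu\le1$.
\end{proof}

\section{Obstructions}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Write $S=T^p$. Since $\Theta(\varphi)>0$, the function $\log p$ is integrable. Comparing the law of $p$ with the weights $6/(\pi^2n^2)$ shows, as usual (cf.\ \cite{CJLT}), that the partition $\cP$ by the values of $p$ has finite entropy.

Suppose $h(T)>0$. By Sinai's factor theorem (see \cite{Gl}), there is a two-set partition $\cQ$ whose translates under $T$ are independent and whose atoms have measure at most some $\theta<1$. An atom of $\bigvee_{i=0}^{n-1}S^{-i}(\cP\vee\cQ)$ prescribes the $\cQ$-name of a point at $n$ distinct, specified times. So it has measure at most $\theta^n$, and
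\[
h(S)\ge h(S,\cP\vee\cQ)\ge-\log\theta>0.
\]

Now suppose $T$ is addition of $1$ on the dyadic integers, and let $\cQ_n$ be the partition into residue classes modulo $2^n$. Then $\cP\vee\cQ_n$ refines $S^{-1}\cQ_n$, so
\[
h(S,\cQ_n)\le\mathrm H(S^{-1}\cQ_n\mid\cQ_n)\le\mathrm H(\cP\mid\cQ_n)\to0.
\]
Since the $\cQ_n$ increase to the full $\sigma$-algebra, $h(S)=0$.

\medskip
(ii) Choose $t_n$ with $\varphi(t_n)\ge n^2$, and compact sets $C_n$ increasing to $G$. Choose compact sets $K_n$ such that, off a set of measure at most $1/n$, we have $\sigma(x,i)\in K_n$ for $0\le i\le nt_n$. Put $K'_n=C_nK_nC_n^{-1}$.

Suppose $S=T^p$ is $\varphi$-integrable and \eqref{iso} holds. Then
\[
\mu\{x:p(S^ix)>t_n\text{ for some }0\le i<n\}\le\frac1n\int\varphi(p)\,d\mu\to0.
\]
Since $\sigma'(\psi x,n)=\alpha(S^nx)\sigma[x,S^nx]\alpha(x)^{-1}$, we conclude that
\begin{equation}\label{tight}
\mu'\{\sigma'(\cdot,n)\in K'_n\}\to1.
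\end{equation}

Let $T'$ be the Bernoulli shift in which the symbol $k\ge1$ has probability $4^{-k}$ and the symbol $0$ has probability $2/3$. We put $\sigma'(x',1)=b_{x'_0}$, where the $b_k\in G$ are chosen inductively, starting with $b_0=e$. For $k\ge1$ let $n=4^k$, and let $A_k$ be the finite set of products of at most $n$ factors from $\{b_0,\dots,b_{k-1}\}$. Choose $b_k$ outside the compact set $A_k^{-1}K'_nA_k^{-1}$. If exactly one of $x'_0,\dots,x'_{n-1}$ equals $k$ and the others are smaller, then $\sigma'(x',n)\notin K'_n$. This event has probability
\[
\Bigl(1-\frac4{3n}\Bigr)^{n-1}\to\exp(-4/3),
\]
so \eqref{tight} fails.

\medskip
(iii) Choose $b\ne e$, and $U$ with $b\notin UU^{-1}$. Let $T'$ be any aperiodic automorphism, and put $\sigma'(\cdot,1)=b$. If \eqref{iso} holds with $\alpha\in U$ a.e., then $\sigma(x,p(x))\ne e$ a.e.

Take an ergodic $G$-extension $R_\rho$. Since $\varphi$ is unbounded, there is a positive integer valued function $r$ on its base with $\int r<\infty$ and $\int r\varphi(r)=\infty$. Let $T$ be the tower over $R$ with height function $r$. Let $\sigma(\cdot,1)$ equal $\rho(x,1)$ at the top point over $x$, and $e$ elsewhere. Then $T_\sigma$ is a tower over $R_\rho$, so it is ergodic. At the $j$th point from the top we must have $p\ge j$. By concavity $\sum_{j=1}^r\varphi(j)\ge r\varphi(r)/2$, so $\int\varphi(p)\,d\mu=\infty$.
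\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Theorem \ref{main} shows that (2) implies (1). Suppose (1) holds. By Theorem \ref{sharp}(ii), $G$ is compact. Let $T$ be the shift on $(\mathbb Z/2\times G)^{\mathbb Z}$ with Haar measure. For $x=(a_n,u_n)_n$ put $\sigma(x,1)=u_0$. The map $(x,g)\mapsto(a_n,\sigma(x,n)g)_n$ is an isomorphism from $T_\sigma$ to $T$, so $T_\sigma$ is ergodic. By (1), some $\varphi$-integrable speedup of $T$ is isomorphic to an irrational rotation. Since $h(T)>0$, Theorem \ref{sharp}(i) gives $\Theta(\varphi)=0$.
\end{proof}

\section{Non-ergodic and finite extensions}

As an application, we show that for compact groups the bound of Theorem \ref{main} can be achieved whenever a speedup exists at all. We use the theorem of Mackey and Zimmer \cite{Z}: if $T$ is ergodic and $G$ is compact, then every cocycle $\sigma$ is cohomologous to a cocycle with values in a closed subgroup $G_\sigma$ whose $G_\sigma$-extension is ergodic. Here \emph{cohomologous} means of the form $\beta(T^nx)\sigma(x,n)\beta(x)^{-1}$ for a measurable $\beta:X\to G$.

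\begin{corollary}\label{mackey}
Let $T_\sigma$ and $T'_{\sigma'}$ be extensions by a compact group $G$, where $T$ is ergodic and $T'$ is aperiodic. Let $\varphi$ satisfy (a) or (b) of Theorem \ref{main}. The following are equivalent.
\begin{enumerate}
\item Some relative speedup of $T_\sigma$ is $G$-isomorphic to $T'_{\sigma'}$.
\item $\sigma'$ is cohomologous to a cocycle with values in $G_\sigma$.
\item Some $\varphi$-integrable relative speedup of $T_\sigma$ is $G$-isomorphic to $T'_{\sigma'}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Replacing either cocycle by a cohomologous one changes only the transfer function in \eqref{iso}. So we may assume that $\sigma$ takes values in $G_\sigma$ and defines an ergodic $G_\sigma$-extension. Then $\sigma(x,p(x))\in G_\sigma$ for every $p$, and \eqref{iso} shows that (1) implies (2). If (2) holds, we may assume that $\sigma'$ takes values in $G_\sigma$, and Theorem \ref{main} for the group $G_\sigma$ gives (3). Clearly (3) implies (1).
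\end{proof}

Finally, a cocycle with values in the symmetric group $\mathcal S_n$ defines the $n$-point extension $(x,i)\mapsto(Tx,\sigma(x,1)i)$. Relative isomorphism of such extensions is the same as $\mathcal S_n$-isomorphism of the associated group extensions. Theorem 2 of \cite{BBF} states that one ergodic $n$-point extension can be sped up to another exactly when $G_\sigma$ contains a conjugate of $G_{\sigma'}$. By Corollary \ref{mackey}, the speedup can then be chosen $\varphi$-integrable for any gauge with $\Theta(\varphi)=0$. If both base transformations have zero entropy, it can be chosen with $\int\log p\,d\mu<\infty$.

\end{document}
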